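\documentclass[11pt]{amsart}

\usepackage[textwidth=5.4in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\B}{\mathrm B}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hind}{\operatorname{hind}}
\newcommand{\Xind}{\operatorname{Xind}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\susp}{\operatorname{susp}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}

\title[Hardness of topological lower bounds]{On the PSPACE-Hardness of
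Approximating the Topological Lower Bounds on the Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph \(G\), the co-index and the index of the box complex \(\B(G)\) and
the cross-index of the Hom poset satisfy
\[
\omega(G)\leq\coind(\B(G))+2\leq\ind(\B(G))+2\leq\Xind(G)+2\leq\chi(G).
\]
The two ends of this chain can be computed in polynomial time with an \(\NP\)
oracle. We prove that all its inner terms are \(\PSPACE\)-hard even to
approximate. More precisely, for some \(c>0\), it is \(\PSPACE\)-complete to
distinguish the \(N\)-vertex graphs with \(\Xind(G)+2\leq t\) from those with
\(\coind(\B(G))+2>ct\log N/\log\log N\), where \(t\) is part of the input. We
also show that no other homotopy invariant avoids this difficulty: every lower
bound on \(\chi(G)\) that depends only on the \(\Ztwo\)-homotopy type of
\(\B(G)\) and is exact for complete graphs is \(\PSPACE\)-hard to compute. For
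the cohomological index and the mod \(2\) connectivity the problem is
\(\PSPACE\)-complete.
\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing notation. Graphs are finite and, with one exception that
will be pointed out, simple. For \(A,B\subseteq V(G)\), put
\(A\uplus B=\{+v:v\in A\}\cup\{-v:v\in B\}\). The box complex \(\B_0(G)\) has as
its faces the sets \(A\uplus B\) such that every vertex of \(A\) is adjacent to
every vertex of \(B\). The faces for which each of \(A\) and \(B\) has a common
neighbor form the box complex \(\B(G)\). The faces with \(A\) and \(B\) both
nonempty, ordered by inclusion, form the poset \(\Hom(K_2,G)\). In each case
\(\Ztwo\) acts freely by reversing signs.

Let \(X\) be a finite free \(\Ztwo\)-complex. Its co-index \(\coind(X)\) is the
largest dimension of an antipodal sphere that maps equivariantly to \(X\), and
its index \(\ind(X)\) is the smallest dimension of one that receives such a map
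from \(X\). The cohomological index \(\hind(X)\) is the largest \(k\) with
\(w^k\neq0\), where \(w\in H^1(X/\Ztwo;\Ztwo)\) classifies the double cover.
Let \(Q_h\) be the poset \(\{+,-\}\times\{0,\dots,h\}\), in which
\((s,i)<(s',j)\) when \(i<j\). The cross-index \(\Xind(G)\), introduced by
Simonyi, Tardif, and Zsb\'an~\cite{STZ}, is the least \(h\) for which there is
an order-preserving \(\Ztwo\)-map \(\Hom(K_2,G)\to Q_h\). These parameters
satisfy
\begin{equation}
\begin{split}
\omega(G)&\leq\coind(\B(G))+2\leq\coind(\B_0(G))+1\leq\hind(\B(G))+2\\
&\leq\ind(\B_0(G))+1\leq\ind(\B(G))+2\leq\Xind(G)+2\leq\chi(G);
\end{split}
\label{eq:chain}
\end{equation}
see the survey of Daneshpajouh and Meunier~\cite{DM}.

Our purpose is to determine how difficult these bounds are to evaluate. They
grew out of Lov\'asz's solution of Kneser's problem~\cite{Lovasz}, which rests
on the inequality \(\conn(\B(G))+3\leq\chi(G)\), where \(\conn\) denotes
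connectivity. Since the work of Matou\v sek and Ziegler~\cite{MZ}, much has been
learned about their relative strength. Most recently,
Daneshpajouh~\cite{Daneshpajouh} showed that the two co-index bounds in
\eqref{eq:chain} can be arbitrarily far apart. Partly for this reason, and
partly because \(\conn(\B_0(G))\) is computable~\cite[Theorem~5.1]{DM}, he
suggested that \(\B_0(G)\) may sometimes be the better complex to use in
practice.

Much less is known about the cost of using any of these bounds;
see~\cite[Section~5]{DM}. Box complexes can have exponentially many faces, and
several homological problems are known to be hard for complexes given in such a
compressed form. Nonvanishing of homology is \(\NP\)-hard for clique
complexes~\cite{AS}, and in characteristic zero it is
\(\PSPACE\)-complete~\cite{Rudolph}. Russold~\cite{Russold} has recently proved
that homological connectivity is \(\NP\)-hard for clique complexes and for
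complexes given by their facets. These results do not involve the
\(\Ztwo\)-action. As far as we know, no parameter in \eqref{eq:chain} had been
shown to be hard for a class beyond the polynomial hierarchy, which contains
the problems of computing \(\omega\) and \(\chi\). Our main result shows this
for all six topological parameters at once, with an unbounded multiplicative
gap.

\begin{theorem}\label{thm:main}
There are constants \(c>0\) and \(N_0\) for which the following promise problem
is \(\PSPACE\)-complete. Given a graph \(G\) with \(N\geq N_0\) vertices and a
positive integer \(t\), decide whether
\[
\coind(\B(G))+2>\frac{c\log N}{\log\log N}\cdot t
\qquad\text{or}\qquad
\Xind(G)+2\leq t.
\]
\end{theorem}

The first alternative concerns the weakest topological bound in
\eqref{eq:chain}, and the second concerns the strongest. Hence the theorem
applies to everything between them.

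\begin{corollary}\label{cor:approx}
Let \(\mu\) be any graph parameter satisfying
\[
\coind(\B(G))+2\leq\mu(G)\leq\Xind(G)+2.
\]
It is \(\PSPACE\)-hard to approximate \(\mu\) on \(N\)-vertex graphs within a
factor of \(c\log N/\log\log N\).
\end{corollary}

In particular, unless \(\NP=\PSPACE\), there is no system of polynomial-size,
efficiently checkable certificates for the statements
\(\coind(\B_0(G))\geq t\), or for the statements \(\ind(\B(G))\geq t\). Unless
the polynomial hierarchy equals \(\PSPACE\), even an oracle for the chromatic
number does not allow one to estimate these bounds within a constant factor in
polynomial time.

Corollary~\ref{cor:approx} does not cover the connectivity bounds, which can be
smaller than the co-index bounds. It also leaves room for some other homotopy
invariant to be easier. Our second result deals with both points.

\begin{theorem}\label{thm:sphere}
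The following promise problem is \(\PSPACE\)-complete. Given a graph \(G\) for
which \(\B(G)\) is simply connected, and a positive integer \(t\), decide
whether
\[
\B(G)\simeq_{\Ztwo}\Sphere^t
\qquad\text{or}\qquad
\ind(\B(G))\leq t-1.
\]
\end{theorem}

The proof rests on a polynomial-size version, up to suspension, of Csorba's
theorem~\cite{Csorba} that every finite free \(\Ztwo\)-complex is
\(\Ztwo\)-homotopy equivalent to a box complex; see
Theorem~\ref{thm:universal}. We close the introduction with the consequence
announced in the abstract.

\begin{corollary}\label{cor:all}
Let \(\mu\) be a graph parameter that depends only on the \(\Ztwo\)-homotopy
type of \(\B(G)\). Suppose that \(\mu(G)\leq\chi(G)\) for every graph with an
edge, and that \(\mu(K_n)=n\) for all \(n\geq2\). Then \(\mu\) is
\(\PSPACE\)-hard to compute. This applies, in particular, to
\(\conn(\B(G))+3\) and \(\conn(\B_0(G))+2\). For \(\hind(\B(G))\) and for the
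mod \(2\) homological connectivity of \(\B(G)\), deciding whether the value is
at least a given integer is \(\PSPACE\)-complete.
\end{corollary}

\begin{proof}
Recall that \(\B(K_n)\simeq_{\Ztwo}\Sphere^{n-2}\) and that
\(\B_0(G)\simeq_{\Ztwo}\susp(\B(G))\) \cite{Csorba}. In the first case of
Theorem~\ref{thm:sphere} we have \(\mu(G)=\mu(K_{t+2})=t+2\). In the second
case there is a \(\Ztwo\)-map \(\B(G)\to\B(K_{t+1})\). By Wrochna's equivalence
and approximation theorems~\cite{Wrochna}, whenever a \(\Ztwo\)-map
\(\B(G)\to\B(H)\) exists, some graph \(G'\) with
\(\B(G')\simeq_{\Ztwo}\B(G)\) has a homomorphism to \(H\). Thus
\(\mu(G)=\mu(G')\leq\chi(G')\leq t+1\). Membership in \(\PSPACE\) for the last
two parameters is Lemma~\ref{lem:pspace} below.
\end{proof}

We do not claim that the factor in Theorem~\ref{thm:main} is optimal. For the
co-indices, the indices, and the cross-index, we prove only lower bounds on the
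complexity of exact computation.

\section{Proof of the Main Result}

We first record a criterion for a large co-index and a criterion for a small
cross-index, and we settle membership in \(\PSPACE\). We then construct a graph
from an instance of a reconfiguration problem and verify that it meets one
criterion or the other.

The construction has a simple geometric meaning. A large clique gives a sphere
in the box complex. A reconfiguration sequence, which may be exponentially
long, moves this sphere to a place where it can be contracted, and so produces
a disc. The boundary of a product of \(r\) such discs is a sphere of about \(r\)
times the dimension, and it can be realized without creating larger cliques. If
no reconfiguration sequence exists, the discs have to pass through a region of
small index, and the gain is lost.

\begin{lemma}\label{lem:criterion}
Let \(G\) be a graph.
\begin{enumerate}
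\item Suppose that \(\Sphere^k\) is covered by open sets \(U_v\),
\(v\in V(G)\), and that \(u\) and \(v\) are adjacent whenever
\(U_u\cap(-U_v)\neq\varnothing\). Then \(\coind(\B(G))\geq k\).
\item Suppose that \(s\colon\Hom(K_2,G)\to\{+,-\}\) satisfies \(s(-p)=-s(p)\)
and changes value at most \(h\) times along every chain. Then
\(\Xind(G)\leq h\).
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are standard. For (1), take a partition of unity
\((\lambda_v)\) subordinate to the cover. Then
\[
x\longmapsto\frac12\sum_v\lambda_v(x)\,(+v)+\frac12\sum_v\lambda_v(-x)\,(-v)
\]
is a \(\Ztwo\)-map \(\Sphere^k\to\B(G)\). For (2), let \(a(p)\) be the largest
number of changes of \(s\) along a chain with greatest element \(p\). If
\(p<q\), then \(a(p)\leq a(q)\), and the inequality is strict when
\(s(p)\neq s(q)\). Hence \(p\mapsto(s(p),a(p))\) is an order-preserving
\(\Ztwo\)-map to \(Q_h\).
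\end{proof}

\begin{lemma}\label{lem:pspace}
The cohomological index and the mod \(2\) Betti numbers of \(\B(G)\) can be
computed from \(G\) in polynomial space.
\end{lemma}

\begin{proof}
An ordering of \(V(G)\) makes both \(\B(G)\) and \(\B(G)/\Ztwo\) into
\(\Delta\)-complexes with at most \(3^N\) cells, where \(N=|V(G)|\). The class
\(w\) is represented by the cocycle that equals \(1\) on the edges whose ends
have opposite signs. Therefore \(w^k\) is represented by the indicator of the
\(k\)-simplices whose signs alternate. Computing a Betti number, or deciding
whether this cocycle is a coboundary, amounts to finding the ranks over
\(\Ztwo\) of matrices of size \(2^{O(N)}\) whose entries are computable in
polynomial time. The rank of a matrix of size \(M\) is computable in uniform
\(\mathrm{NC}^2\) \cite{Mulmuley}, and hence in space \(O(\log^2M)\). We run
this algorithm and recompute each entry when it is needed.
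\end{proof}

The source of hardness is the reconfiguration analogue of the PCP theorem,
proved by Hirahara and Ohsaka~\cite{HO} and by Karthik and
Manurangsi~\cite{KM}. We use it in the bounded-occurrence form that follows
from a reduction of Ohsaka~\cite[Theorem~3.1]{Ohsaka}. A \emph{path} of truth
assignments is a sequence in which consecutive assignments differ in at most
one variable.

\begin{theorem}[\cite{HO,KM,Ohsaka}]\label{thm:rih}
There are constants \(0<\varepsilon<1\) and \(\Delta\) for which the following
promise problem is \(\PSPACE\)-hard. The input is a \(3\)-CNF formula with
\(m\) clauses, in which each variable occurs in at most \(\Delta\) clauses,
together with two satisfying assignments \(\alpha\) and \(\beta\). One has to
decide which of the following holds.
\begin{enumerate}
\item[(Y)] There is a path of satisfying assignments from \(\alpha\) to
\(\beta\).
\item[(N)] Every path from \(\alpha\) to \(\beta\) contains an assignment that
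violates more than \(\varepsilon m\) clauses.
\end{enumerate}
\end{theorem}

Fix such an instance. We may assume that \(m\) exceeds any given constant, and
that every variable occurs in a clause, so that the number of variables is
\(n\leq3m\). Put
\[
r=\lfloor\log m/\log\log m\rfloor.
\]
A \emph{test} is a set of clauses. Its variables are those of its clauses, and
an assignment \emph{passes} it if all these clauses are satisfied. To keep the
final graph of polynomial size we use walks in expanders, as in the
derandomized graph products of~\cite{AFWZ}.

\begin{lemma}\label{lem:tests}
One can construct in polynomial time a list of tests indexed by
\([d]=\{1,\dots,d\}\), each with \(O(\log r)\) variables, and a regular
multigraph \(\Gamma\) of constant degree on \([d]\), with the following
properties.
\begin{enumerate}
\item The number \(d\) is divisible by \(3\), and \(d\geq3rn\).
\item An assignment that violates more than \(\varepsilon m\) clauses passes at
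most \(d/r\) of the tests.
\item Each variable belongs to at most \(d/12\) of the tests.
\item If \(J_1,\dots,J_r\subseteq[d]\) have size at least \(d/4\), then
\(\Gamma\) contains a walk \(j_1,\dots,j_r\) with \(j_i\in J_i\) for all \(i\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\lambda=\min\{\varepsilon/2,1/9\}\). There is a constant \(D\) such that,
on any number of vertices, one can construct in polynomial time a \(D\)-regular
multigraph whose nontrivial eigenvalues have absolute value at most
\(\lambda D\); see~\cite{Dinur,HLW}. We use two standard facts about such
graphs~\cite[Lemma~2.5 and Theorem~3.6]{HLW}. Any two vertex sets of density
greater than \(\lambda\) are joined by an edge, and a uniformly random walk of
\(\ell\) steps stays in a set of density \(\gamma\) with probability at most
\((\gamma+\lambda)^\ell\).

Take such a graph on the set of clauses, and let
\(\ell=\lceil(2/\varepsilon)\ln r\rceil\). For each walk of \(\ell\) steps,
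list \(9r\) times the test formed by the clauses that it visits. Then
\(d=9rmD^\ell\), which gives (1). An assignment as in (2) passes at most a
fraction \((1-\varepsilon/2)^\ell\leq1/r\) of the tests. A variable belongs to
at most a fraction \((\ell+1)\Delta/m\) of the tests, which gives (3) for large
\(m\).

Let \(\Gamma\) be a graph of the same kind on \([d]\). Put \(R_1=J_1\), and let
\(R_{i+1}\) be the set of elements of \(J_{i+1}\) with a neighbor in \(R_i\).
If \(|R_i|\geq d/8\), then fewer than \(d/8\) vertices have no neighbor in
\(R_i\), so \(|R_{i+1}|\geq d/8\). Hence \(R_r\neq\varnothing\), which proves
(4).
\end{proof}

We now define an auxiliary graph \(F\). It is the consistency graph of Feige,
Goldwasser, Lov\'asz, Safra, and Szegedy~\cite{FGLSS}, with some extra vertices
that mark \(\alpha\) and \(\beta\). Every vertex carries a partial assignment,
and every vertex but one has a color in \([d]\). The vertices are:
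\begin{itemize}
\item for each \(j\in[d]\) and each assignment to the variables of test \(j\)
that passes this test, a vertex of color \(j\) carrying that assignment;
\item for each \(j\in[d]\), a \emph{terminal} vertex of color \(j\) carrying
the whole of \(\beta\);
\item a vertex \(*\), without color, carrying the whole of \(\alpha\).
\end{itemize}
Two vertices are adjacent if their assignments agree wherever both are defined
and they do not share a color. In particular, \(*\) has a loop, and it is the
only vertex with one.

Let \(G\) be the graph whose vertices are the tuples
\((u_1,\dots,u_r)\in V(F)^r\) such that
\begin{enumerate}
\item[(a)] at least one \(u_i\) is terminal, and
\item[(b)] there is a walk \(j_1,\dots,j_r\) in \(\Gamma\) such that \(u_i\)
has color \(j_i\) whenever \(u_i\neq*\).
\end{enumerate}
Two tuples are adjacent if they are adjacent in \(F\) in every coordinate. By
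(a), the graph \(G\) has no loops. Each color is used by \(r^{O(1)}\) vertices
of \(F\). By (b), the number \(N\) of vertices of \(G\) therefore satisfies
\begin{equation}
m\leq d\leq N\leq d\cdot r^{O(r)}=m^{O(1)},
\label{eq:size}
\end{equation}
and \(G\) can be constructed in polynomial time.

\begin{lemma}\label{lem:yes}
In case \textup{(Y)}, we have \(\coind(\B(G))\geq rd/3\).
\end{lemma}

\begin{proof}
Let \(\alpha=\alpha_0,\alpha_1,\dots,\alpha_T=\beta\) be a path of satisfying
assignments with \(T\geq1\), and write \(d=3k\). By Gale's
lemma~\cite[Section~3.5]{Matousek}, there are \(g_1,\dots,g_d\in\R^{k+1}\) such
that every nonzero \(y\in\R^{k+1}\) satisfies \(\langle g_j,y\rangle>0\) for at
least \(k\) indices \(j\).

Let \(y\in\R^{k+1}\) with \(\|y\|\leq T\). Call \(\alpha_s\) \emph{current} at
\(y\) if \(\bigl|\,\|y\|-s\,\bigr|\leq1/2\). There are one or two current
assignments, and they differ in at most one variable. Define
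\(A(y)\subseteq V(F)\) as follows. The vertex \(*\) belongs to \(A(y)\) when
\(\|y\|<1/2\). A vertex of color \(j\) belongs to \(A(y)\) when
\(\langle g_j,y\rangle>0\) and its assignment agrees with every current
assignment. These sets have three properties.

First, for each vertex \(u\), the condition \(u\in A(y)\) is open in \(y\),
because each \(\alpha_s\) is current on a closed set. Second, every
\(u\in A(y)\) is adjacent to every \(v\in A(-y)\). Indeed, both carry
restrictions of the same current assignment, and they cannot share a color.
Third, if \(y\neq0\), then at least \(d/3-d/12=d/4\) colors occur in \(A(y)\),
by Lemma~\ref{lem:tests}(3). If \(\|y\|=T\), then \(\beta\) is the only current
assignment, so \(A(y)\) even contains terminal vertices of at least \(d/3\)
colors.

Consider
\[
S=\Bigl\{(y_1,\dots,y_r)\in(\R^{k+1})^r:\max_i\|y_i\|=T\Bigr\},
\]
which is an antipodal sphere of dimension \(r(k+1)-1\geq rd/3\). For a vertex
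\(u=(u_1,\dots,u_r)\) of \(G\), let \(U_u\) be the set of points of \(S\) with
\(u_i\in A(y_i)\) for all \(i\). By the first two properties, these sets are
open, and \(U_u\cap(-U_v)\neq\varnothing\) implies that \(u\) and \(v\) are
adjacent.

To see that they cover \(S\), take a point of \(S\) and an index \(i_0\) with
\(\|y_{i_0}\|=T\). Let \(J_{i_0}\) be the set of colors of the terminal
vertices in \(A(y_{i_0})\). For \(i\neq i_0\), let \(J_i\) be the set of colors
occurring in \(A(y_i)\) if \(y_i\neq0\), and let \(J_i=[d]\) if \(y_i=0\).
Choose a walk \(j_1,\dots,j_r\) as in Lemma~\ref{lem:tests}(4). Put \(u_i=*\)
when \(y_i=0\). Otherwise choose \(u_i\in A(y_i)\) of color \(j_i\), taking
\(u_{i_0}\) terminal. Then \(u\) is a vertex of \(G\), and \(U_u\) contains the
given point. Lemma~\ref{lem:criterion}(1) completes the proof.
\end{proof}

\begin{lemma}\label{lem:no}
In case \textup{(N)}, we have \(\Xind(G)\leq3d\).
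\end{lemma}

\begin{proof}
Call an assignment \emph{good} if it violates at most \(\varepsilon m\)
clauses. Let \(\mathcal C\) be the set of assignments joined to \(\beta\) by a
path of good assignments. Then \(\beta\in\mathcal C\) and
\(\alpha\notin\mathcal C\).

Let \(p=A\uplus B\in\Hom(K_2,G)\), and let \(A_i,B_i\subseteq V(F)\) be the
projections of \(A\) and \(B\) to coordinate \(i\). They are nonempty, and each
vertex of \(A_i\) is adjacent to each vertex of \(B_i\). Write \(\col_i(p)\)
for the set of colors occurring in \(A_i\cup B_i\). Each of these colors occurs
in exactly one of the two sets. Call the coordinate \(i\) \emph{thin} if
\(1\leq|\col_i(p)|\leq d/r\). Write \(\var(A_i)\) for the set of variables to
which some vertex of \(A_i\) gives a value, and define \(\var(B_i)\) in the
same way. Call \(p\) \emph{balanced} if \(\var(A_i)=\var(B_i)\) for every
\(i\).

Suppose that \(p\) is balanced. If two vertices of \(A_i\) give a value to the
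same variable, then so does some vertex of \(B_i\), and it agrees with both.
The same holds with the roles of \(A_i\) and \(B_i\) exchanged. Thus the
assignments carried by \(A_i\cup B_i\) combine to a single partial assignment.
Let \(X_i(p)\) be the subcube formed by its extensions to all variables.

Call \(p\) \emph{regular} if it is balanced and has no thin coordinate. For
regular \(p\), every member of \(X_i(p)\) is good. Indeed, if
\(\col_i(p)=\varnothing\), then \(X_i(p)=\{\alpha\}\). Otherwise each member
passes more than \(d/r\) tests, and Lemma~\ref{lem:tests}(2) applies. Since a
subcube is connected, \(X_i(p)\) is either contained in \(\mathcal C\) or
disjoint from it. In the former case, call the coordinate \(i\) \emph{active}.
We need three observations.
\begin{enumerate}
\item[(i)] A regular element has an active coordinate. By (a), some \(A_i\)
contains a terminal vertex, and then \(X_i(p)=\{\beta\}\).
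\item[(ii)] If \(i\) is active, then \(\col_i(p)\neq\varnothing\), because
\(\alpha\notin\mathcal C\).
\item[(iii)] Regular elements \(p\leq q\) have the same active coordinates,
because \(\varnothing\neq X_i(q)\subseteq X_i(p)\).
\end{enumerate}

We define a sign \(s(p)\) in three cases. If \(p\) is not balanced, take the
lexicographically first pair \((i,x)\) such that the variable \(x\) lies in
exactly one of \(\var(A_i)\) and \(\var(B_i)\), and put \(s(p)=+\) if and only
if \(x\in\var(A_i)\). If \(p\) is balanced but not regular, let \(i\) be its
first thin coordinate. If \(p\) is regular, let \(i\) be its first active
coordinate. In the last two cases, put \(s(p)=+\) if and only if the least
color of \(\col_i(p)\) occurs in \(A_i\). Clearly \(s(-p)=-s(p)\).

Consider a chain \(p_0<p_1<\dots<p_h\). The sets \(\var(A_i)\), \(\var(B_i)\),
and \(\col_i\) can only grow along it. Call a step of the chain \emph{special}
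if one of the sets \(\var(A_i)\), \(\var(B_i)\) grows, or if a set \(\col_i\)
grows from a size of at most \(d/r\). By Lemma~\ref{lem:tests}(1), the number
of special steps is at most
\[
2rn+r(d/r+1)\leq2d.
\]
A step that is not special preserves all the sets \(\var(A_i)\) and
\(\var(B_i)\), the set of thin coordinates, and the colors in each thin
coordinate. Its two ends therefore fall under the same case of the definition
of \(s\), and in the first two cases they have the same sign. By (iii), all
regular elements of the chain have the same first active coordinate \(i_0\). A
step between two of them can change the sign only if \(\col_{i_0}\) grows, and
this happens at most \(d\) times. So \(s\) changes value at most \(3d\) times,
and Lemma~\ref{lem:criterion}(2) applies.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(t=4d\). In case (N), Lemma~\ref{lem:no} gives \(\Xind(G)+2\leq t\). In
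case (Y), Lemma~\ref{lem:yes} gives \(\coind(\B(G))+2>(r/12)\,t\). By
\eqref{eq:size}, we have \(r/12\geq c\log N/\log\log N\) for a suitable
constant \(c>0\). Thus the problem is \(\PSPACE\)-hard by
Theorem~\ref{thm:rih}. Choose \(N_0\) so that \(c\log N/\log\log N\geq1\) for
\(N\geq N_0\). By \eqref{eq:chain}, the two alternatives are then distinguished
by whether \(\hind(\B(G))+2>t\), so the problem is in \(\PSPACE\) by
Lemma~\ref{lem:pspace}.
\end{proof}

\section{Proof of the Second Result}

Theorem~\ref{thm:sphere} is proved in two steps. We show that every complex
described by a small circuit becomes, after enough suspensions, the box complex
of a small graph. We then apply this to the complement, in a sphere, of a graph
that encodes a computation.

For a finite set \(V\), the elements of \(\pm V=\{+v,-v:v\in V\}\) are called
\emph{literals}. Let \(\Diamond(V)\) be the boundary of the crosspolytope, whose
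faces are the sets of literals containing no opposite pair. A \emph{monotone
circuit} on \(\pm V\) has one input for each literal, binary AND and OR gates,
and no constants. It is evaluated at a face \(\sigma\) by giving the value \(1\)
exactly to the literals in \(\sigma\). Such a circuit \(C\) defines a free
\(\Ztwo\)-complex
\[
\mathcal K_C=\{\sigma\in\Diamond(V):C(\sigma)=C(-\sigma)=0\}.
\]
Suspension means the join with two points that are exchanged by the action.

\begin{theorem}\label{thm:universal}
Given a monotone circuit \(C\) on \(\pm V\), one can construct in polynomial
time a graph \(G\) and an integer \(s\geq1\) such that
\[
\B(G)\simeq_{\Ztwo}\susp^s(\mathcal K_C).
\]
\end{theorem}

A free simplicial \(\Ztwo\)-complex with facets \(\sigma_1,\dots,\sigma_q\) is
of this form, with \(C=\bigwedge_i\bigvee_{v\notin\sigma_i}v\). Csorba's graph
for such a complex has size exponential in the dimension, and Daneshpajouh and
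Meunier~\cite[Section~2.3]{DM} asked for a smaller one.
Theorem~\ref{thm:universal} provides one if suspensions are allowed.

We shall repeatedly use the fact that a \(\Ztwo\)-map between free
\(\Ztwo\)-complexes is a \(\Ztwo\)-homotopy equivalence as soon as it is an
ordinary one. The main step below is an equivariant extension, to arbitrary
gates, of Csorba's observation~\cite{CsorbaSub} that replacing an edge of a
graph by a path with four edges suspends its independence complex.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume that the output of \(C\) is a gate. For each literal \(v\), make a
copy of \(C\) in which every gate \(a\wedge b\) is replaced by
\(v\wedge a\wedge b\), and every gate \(a\vee b\) by \(v\wedge(a\vee b)\).
Since \(C(\varnothing)=0\), the disjunction of the outputs of these copies is
\(C\). Each new gate has the form \(g=h_1\wedge\dots\wedge h_k\), where
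\(k\leq3\) and each \(h_i\) is a disjunction of one or two literals or earlier
gates. Define its \emph{mirror} by \(\bar g(\sigma)=g(-\sigma)\). Because of
the factor \(v\),
\begin{equation}
g\text{ and }\bar g\text{ are never both true at the same face.}
\label{eq:exclusive}
\end{equation}

We maintain a set \(W\supseteq V\) and a list of \emph{terms}, closed under
taking mirrors. A term is a conjunction of one or two factors. Each factor is a
literal in \(\pm W\), a gate, or the mirror of a gate, and at most one factor is
not a literal. Gates are evaluated on the part of a face that lies in
\(\pm V\). The list defines the complex of all faces of \(\Diamond(W)\) at which
every term is false. At the start, \(W=V\), and the terms are the output gates
and their mirrors, so this complex is \(\mathcal K_C\).

To \emph{eliminate} a gate \(g=h_1\wedge\dots\wedge h_k\), introduce new
literals \(p_0,\dots,p_k\) and their negatives. Replace \(g\) by \(p_0\) and
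\(\bar g\) by \(-p_0\) wherever they occur as factors of terms. For
\(1\leq i\leq k\) and each member \(a\) of the disjunction \(h_i\), add the term
\(p_i\wedge a\) and its mirror. Finally, add the terms \(p_i\wedge(-p_j)\) for
all \(i\neq j\). Let \(\mathcal K\) and \(\mathcal L\) be the complexes before
and after this operation. We claim that
\begin{equation}
\mathcal L\simeq_{\Ztwo}\susp(\mathcal K).
\label{eq:step}
\end{equation}

Let \(\mathcal K^0\subseteq\Diamond(W)\) be defined by the old terms that have
neither \(g\) nor \(\bar g\) as a factor. Let
\(\mathcal K^+\subseteq\mathcal K^0\) consist of the faces at which the terms
with the factor \(g\) are also false, and put \(\mathcal K^-=-\mathcal K^+\).
Then \(\mathcal K^+\cap\mathcal K^-=\mathcal K\), and
\(\mathcal K^+\cup\mathcal K^-=\mathcal K^0\) by \eqref{eq:exclusive}. For
\(\sigma\in\mathcal K^0\), put
\[
E(\sigma)=\{p_i:0\leq i\leq k,\ \sigma\cup\{p_i\}\in\mathcal L\}.
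\]
The faces of \(\mathcal L\) are exactly the sets \(\sigma\cup\tau\) with
\(\sigma\in\mathcal K^0\) and either \(\tau\subseteq E(\sigma)\) or
\(\tau\subseteq-E(-\sigma)\). The set \(E(\sigma)\) is empty if and only if
every \(h_i\) is true at \(\sigma\) and some term with the factor \(g\) becomes
true at \(\sigma\) on setting \(g=1\). Hence \(E(\sigma)\neq\varnothing\) if and
only if \(\sigma\in\mathcal K^+\).

Sending every \(p_i\) to a single vertex \(p\), and every \(-p_i\) to \(-p\),
thus gives a simplicial \(\Ztwo\)-map from \(\mathcal L\) onto
\[
\mathcal L'=(\mathcal K^+*p)\cup(\mathcal K^-*(-p)).
\]
The preimage of a closed simplex \(\sigma\in\mathcal K^0\) is that simplex. The
preimage of a closed simplex \(\sigma\cup\{p\}\) is a cone with apex any element
of \(E(\sigma)\), since \(E(\sigma)\subseteq E(\sigma')\) for
\(\sigma'\subseteq\sigma\). The case of \(-p\) is symmetric. By Quillen's fiber
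theorem~\cite[Theorem~10.5]{Bjorner}, the map is a homotopy equivalence. The
inclusion \(\susp(\mathcal K)\subseteq\mathcal L'\) is one as well, by the
gluing lemma, since both spaces are unions of two cones that meet in
\(\mathcal K\). This proves \eqref{eq:step}.

Eliminate all gates, from the last to the first. Afterwards every factor is a
literal. For each term \((+u)\wedge(+v)\), regard this conjunction as a gate,
which satisfies \eqref{eq:exclusive}, and regard the mirror term
\((-u)\wedge(-v)\) as its mirror. Eliminate this gate too, choosing
\(p_0,p_1,p_2\) to be negative literals. Every two-factor term created in this
way consists of a positive and a negative literal. Finally, for each one-factor
term \(+u\), delete \(u\) from \(W\), along with all terms involving \(\pm u\).
This does not change the complex.

All terms now have the form \((+u)\wedge(-v)\). The complex is therefore
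\(\B_0(H)\), where \(H\) is the graph on \(W\) in which distinct \(u\) and \(v\)
are adjacent unless this term is present. Each elimination adds a bounded number
of literals and terms. So the number \(s\) of eliminations is polynomial, and
\(\B_0(H)\simeq_{\Ztwo}\susp^s(\mathcal K_C)\).

Let \(G\) be obtained from \(H\) by adding a vertex \(z\) adjacent to all other
vertices. Deleting the nonadjacent vertices \(+z\) and \(-z\) from \(\B(G)\)
leaves \(\B_0(H)\). The link of \(+z\) consists of the faces \(A\uplus B\) of
\(\B_0(H)\) for which \(A\) has a common neighbor \(b_A\) in \(H\). For each
nonempty \(A\), in order of decreasing size, pair these faces by adding \(b_A\)
to \(B\) or removing it. This collapses the link onto the simplex
\(\varnothing\uplus V(H)\). Hence the links of \(\pm z\) are contractible, and
\(\B(G)\simeq_{\Ztwo}\B_0(H)\).
\end{proof}

We also need the following known fact, whose short proof we include.

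\begin{lemma}\label{lem:standard}
A finite free \(\Ztwo\)-complex \(X\) that is homotopy equivalent to
\(\Sphere^k\), where \(k\geq2\), is \(\Ztwo\)-homotopy equivalent to the
antipodal sphere \(\Sphere^k\).
\end{lemma}

\begin{proof}
By the Gysin sequence, multiplication by \(w\) is injective on
\(H^i(X/\Ztwo;\Ztwo)\) for \(i>k\). As \(X\) is finite, \(w^{k+1}=0\), so there
is no \(\Ztwo\)-map \(\Sphere^{k+1}\to X\). It follows that no \(\Ztwo\)-map
\(\Sphere^k\to X\) has degree zero, since such a map would extend over the two
hemispheres of \(\Sphere^{k+1}\).

Since \(X\) is \((k-1)\)-connected, some \(\Ztwo\)-map
\(f\colon\Sphere^k\to X\) exists. By the Lefschetz theorem, the involutions of
\(X\) and \(\Sphere^k\) both act on \(H_k\) by \((-1)^{k+1}\). Altering \(f\) on
one hemisphere by an element \(a\in\pi_k(X)=\Z\), and equivariantly on the
other, therefore changes its degree by \(2a\). So the degree is odd, and it can
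be made equal to \(1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The two alternatives are distinguished by the cohomological index, so the
problem is in \(\PSPACE\) by Lemma~\ref{lem:pspace}.

For hardness, fix a deterministic polynomial-space machine that always halts,
and an input. There are a polynomially bounded \(b\geq2\) and a polynomial-time
computable map \(f\colon\{\pm\}^b\to\{\pm\}^b\) with the following properties.
Its only periodic points are two fixed points \(\acc\) and \(\rej\), and the
orbit of \(-\rej\) ends at \(\acc\) if and only if the input is accepted. To
obtain \(f\), reserve these three strings, and let the others encode a
configuration together with a sufficiently long step counter. The map sends
\(-\rej\) to the initial configuration, and it advances both the machine and the
counter. Accepting configurations are sent to \(\acc\). Rejecting
configurations, invalid strings, and full counters are sent to \(\rej\).

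We next make the computation change one bit at a time. Define a map \(\pi\) on
triples \((a,a',e)\in\{\pm\}^b\times\{\pm\}^b\times\{\pm\}\). If \(e=+\), it
flips the first bit of \(a'\) that differs from \(f(a)\). If \(e=-\), it flips
the first bit of \(a\) that differs from \(a'\). If there is no such bit, it
flips \(e\). The orbit of \((a,a',+)\) reaches \((f(a),f(a),+)\), and that of
\((a,a',-)\) reaches \((a',a',+)\). So the only periodic orbits are the two
pairs \(\{(\acc,\acc,\pm)\}\) and \(\{(\rej,\rej,\pm)\}\). The edges
\(\{y,\pi(y)\}\) therefore form a spanning forest of the cube with two trees
\(T_{\acc}\) and \(T_{\rej}\). The vertex \(z=(\rej,\rej,+)\) lies in
\(T_{\rej}\), and \(-z\) lies in \(T_{\acc}\) if and only if the input is
accepted.

Add one more coordinate, and put \(n=2b+2\). Let \(Y\) be the subgraph of the
\(n\)-cube formed by \(\{+\}\times(T_{\acc}\cup T_{\rej})\), the edge from
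\((+,z)\) to \((-,z)\), and the negatives of all these. Note that
\((-,z)=-(+,-z)\). If the input is accepted, then \(Y\) consists of two trees.
If it is rejected, then the path from \(-z\) to \(z\) in \(T_{\rej}\), its
negative, and the two added edges form a cycle \(Z\subseteq Y\) with \(Z=-Z\).

Vertices and edges of the \(n\)-cube correspond to facets and codimension-one
faces of the sphere \(\Diamond([n])=\Sphere^{n-1}\). For a subgraph \(Y'\) of
the cube, let \(\mathcal K(Y')\) be the complex obtained by deleting the
corresponding faces. In the barycentric subdivision, the deleted faces span a
copy of \(Y'\), whose complement deformation retracts onto \(\mathcal K(Y')\).
Alexander duality gives
\[
\widetilde H_i(\mathcal K(Y');\Z)\cong\widetilde H^{\,n-2-i}(Y';\Z).
\]
Moreover, \(\mathcal K(Y')\) is simply connected, since it contains the
\(2\)-skeleton of \(\Diamond([n])\). By the theorems of Hurewicz and Whitehead
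and by Lemma~\ref{lem:standard}, we conclude that
\begin{align*}
\mathcal K(Y)&\simeq_{\Ztwo}\Sphere^{n-2}
&&\text{if the input is accepted,}\\
\mathcal K(Y)\subseteq\mathcal K(Z)&\simeq_{\Ztwo}\Sphere^{n-3}
&&\text{if it is rejected.}
\end{align*}

It remains to describe \(\mathcal K(Y)\) by a monotone circuit. For each
direction \(j\), we can construct in polynomial time a Boolean circuit that
reads the other \(n-1\) coordinates and decides whether the corresponding edge
lies in \(Y\). Moving all negations to the inputs turns it into a monotone
circuit \(C_j\) in the literals. Put
\[
C=\bigvee_{j=1}^n\Bigl(C_j\wedge\bigwedge_{i\neq j}\bigl((+i)\vee(-i)\bigr)\Bigr).
\]
Then \(C(\sigma)=1\) exactly when \(\sigma\) contains the face corresponding to
an edge of \(Y\). Every vertex of the cube lies on an edge of \(Y\), and
\(Y=-Y\), so \(\mathcal K_C=\mathcal K(Y)\). Let \(G\) and \(s\) be given by
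Theorem~\ref{thm:universal}, and put \(t=n-2+s\). Then \(\B(G)\) is simply
connected. It is \(\Ztwo\)-homotopy equivalent to \(\Sphere^t\) if the input is
accepted, and it has a \(\Ztwo\)-map to \(\Sphere^{t-1}\) if the input is
rejected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Adamaszek and J.~Stacho, \emph{Complexity of simplicial homology and
independence complexes of chordal graphs}, Comput. Geom. \textbf{57} (2016),
8--18.

\bibitem{AFWZ}
N.~Alon, U.~Feige, A.~Wigderson, and D.~Zuckerman, \emph{Derandomized graph
products}, Comput. Complexity \textbf{5} (1995), 60--75.

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier,
1995, pp.~1819--1872.

\bibitem{Csorba}
P.~Csorba, \emph{Homotopy types of box complexes}, Combinatorica \textbf{27}
(2007), 669--682.

\bibitem{CsorbaSub}
P.~Csorba, \emph{Subdivision yields Alexander duality on independence
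complexes}, Electron. J. Combin. \textbf{16} (2009), no.~2, R11.

\bibitem{Daneshpajouh}
H.~R. Daneshpajouh, \emph{On the gap between the co-indices of a free
\(\Ztwo\)-space and its suspension}, arXiv preprint, July 2026.

\bibitem{DM}
H.~R. Daneshpajouh and F.~Meunier, \emph{Box complexes: at the crossroad of
graph theory and topology}, arXiv:2307.00299.

\bibitem{Dinur}
I.~Dinur, \emph{The PCP theorem by gap amplification}, J. ACM \textbf{54}
(2007), no.~3, Art.~12.

\bibitem{FGLSS}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy,
\emph{Interactive proofs and the hardness of approximating cliques}, J. ACM
\textbf{43} (1996), 268--292.

\bibitem{HO}
S.~Hirahara and N.~Ohsaka, \emph{Probabilistically checkable reconfiguration
proofs and inapproximability of reconfiguration problems}, Proc. STOC 2024;
arXiv:2401.00474.

\bibitem{HLW}
S.~Hoory, N.~Linial, and A.~Wigderson, \emph{Expander graphs and their
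applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

\bibitem{KM}
Karthik C.~S. and P.~Manurangsi, \emph{On inapproximability of reconfiguration
problems: PSPACE-hardness and some tight NP-hardness results},
arXiv:2312.17140.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J.
Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{Matousek}
J.~Matou\v sek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem{MZ}
J.~Matou\v sek and G.~M. Ziegler, \emph{Topological lower bounds for the
chromatic number: a hierarchy}, Jahresber. Deutsch. Math.-Verein. \textbf{106}
(2004), 71--90.

\bibitem{Mulmuley}
K.~Mulmuley, \emph{A fast parallel algorithm to compute the rank of a matrix
over an arbitrary field}, Combinatorica \textbf{7} (1987), 101--104.

\bibitem{Ohsaka}
N.~Ohsaka, \emph{Gap preserving reductions between reconfiguration problems},
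Proc. STACS 2023; arXiv:2212.04207.

\bibitem{Rudolph}
D.~Rudolph, \emph{Towards a universal gateset for \(\mathrm{QMA}_1\)},
arXiv:2411.02681.

\bibitem{Russold}
F.~Russold, \emph{The complexity of computing homology and homotopy groups of
finite topological spaces}, arXiv:2612.05892.

\bibitem{STZ}
G.~Simonyi, C.~Tardif, and A.~Zsb\'an, \emph{Colourful theorems and indices of
homomorphism complexes}, Electron. J. Combin. \textbf{20} (2013), no.~1, P10.

\bibitem{Wrochna}
M.~Wrochna, \emph{On inverse powers of graphs and topological implications of
Hedetniemi's conjecture}, J. Combin. Theory Ser. B \textbf{139} (2019),
267--295.

\end{thebibliography}
\end{document}
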